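\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Harmonic diffeomorphisms, conformal type,\\ and quadratic curvature decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a harmonic diffeomorphism from the unit disc onto a complete
real analytic surface that is conformally equivalent to the complex plane
and has bounded curvature. This answers a question of Fotiadis. In fact the
curvature of the target decays quadratically and its injectivity radius grows
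at least linearly. The decay exponent is optimal. Over the same surface there
is an entire minimal graph that is conformally a disc.

The construction uses flat surfaces obtained by gluing half-planes along a
metric tree. We show that the edges of the tree can be shortened, by arbitrarily
large factors, through a harmonic diffeomorphism whose target has quadratic
curvature decay. We then exhibit a tree for which shortening edges changes the
conformal type from hyperbolic to parabolic.
\end{abstract}

\noindent{\small \emph{2020 Mathematics Subject Classification.}
Primary: 58E20, 30F20; Secondary: 53A10, 53C21.}

\noindent{\small \emph{Key words and phrases.} Harmonic diffeomorphisms,
type problem, minimal graphs, curvature decay, flat surfaces.}

\tableofcontents

\section{Introduction}

Harmonicity of a map from a surface depends only on the conformal structure of
the source, but it depends on the metric of the target. It is therefore a basic
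problem to determine which conditions on that metric force a harmonic
diffeomorphism to respect conformal type. The classical result is the theorem of
Heinz \cite{Heinz} that there is no harmonic diffeomorphism from the unit disc
$\D$ onto the Euclidean plane, from which Bernstein's theorem on entire minimal
graphs follows. Schoen \cite{Schoen} extended this to complete targets of
nonnegative curvature. Mazet, Rodr\'iguez and Rosenberg \cite{MRR} extended it
further, to complete targets on which the integral of the negative part of the
curvature over geodesic balls grows at most logarithmically in the radius.

For maps from $\C$ the type can change. Collin and Rosenberg \cite{CR}
constructed harmonic diffeomorphisms from $\C$ onto the hyperbolic plane; see also
\cite{GR,MRR}. The corresponding problem for maps from $\D$ was resolved only
recently. Fotiadis \cite{Fotiadis} found an explicit harmonic diffeomorphism from
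$\D$ onto a complete surface conformally equivalent to $\C$, so answering a
question of G\'alvez and disproving a conjecture in \cite{MRR}. He left open
whether such a target can have curvature bounded below, and in particular whether
it can have bounded curvature.

We show here that it can. Indeed a lower curvature bound does not restore the
theorem of Heinz even if the bound tends to zero quadratically at infinity. Since
any faster power decay does restore it, this determines the critical exponent.

\subsection{Main results and an outline of the argument}

For a complete Riemannian surface $(M,g)$ we write $K$ for the Gauss curvature,
$\operatorname{inj}$ for the pointwise injectivity radius, and $r$ for the distance
from a fixed point.

\begin{thm}\label{main}
There is a complete real analytic Riemannian surface $(M,g)$ with the following
properties:
\begin{enumerate}
\item $(M,g)$ is conformally equivalent to $\C$;
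\item for some constants $C,c>0$,
\[
 |K|\leq \frac{C}{(1+r)^2}\qquad\text{and}\qquad \operatorname{inj}\geq c\,(1+r);
\]
\item there is a harmonic diffeomorphism from $\D$ onto $(M,g)$;
\item there is an entire minimal graph in $M\times\R$ that is conformally
equivalent to $\D$.
\end{enumerate}
\end{thm}

\begin{cor}\label{sharp}
Let $\alpha\geq0$. There is a harmonic diffeomorphism from $\D$ onto some complete
surface that is conformally equivalent to $\C$ and satisfies
$K\geq -C(1+r)^{-\alpha}$, for some $C$, if and only if $\alpha\leq2$.
\end{cor}

The case $\alpha=0$ is the question of \cite{Fotiadis}. The nonexistence for
$\alpha>2$ is known, being contained in \cite{MRR}; we recall the short argument in
Section \ref{sec-fast}.

Theorem \ref{main} follows from two independent statements. By a \emph{planar tree}
we mean an infinite rooted tree $\cT$, with all vertex degrees at most $6$, together
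with a cyclic order of the edges at each vertex. The \emph{level} of a vertex is its
combinatorial distance from the root, and an edge has level $n$ if it joins vertices
of levels $n-1$ and $n$. To each assignment $b=(b_e)$ of numbers $b_e\geq 1$ to the
edges, we associate in Section \ref{sec-glue} a simply connected Riemann surface
$S(b)$. It has a flat metric with cone points, and it contains $\cT$ with the edge
$e$ having length $2b_e$. The \emph{standard assignment} $a$ is given by
\[
 a_e=2^n\qquad\text{for $e$ of level $n$}.
\]

\begin{thm}\label{shorten}
Let $\cT$ be a planar tree and suppose that $b_e\geq a_e$ for every edge $e$. Then
$S(b)$ carries a complete real analytic Riemannian metric $g$ such that:
\begin{enumerate}
\item the identity map from the Riemann surface $S(b)$ to $(S(b),g)$ is harmonic,
and lifts to a conformal parametrisation of an entire minimal graph in
$(S(b),g)\times\R$;
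\item $(S(b),g)$ is bi-Lipschitz homeomorphic to the flat surface $S(a)$;
\item $|K|\leq C(1+r)^{-2}$ and $\operatorname{inj}\geq c(1+r)$, for some $C,c>0$.
\end{enumerate}
\end{thm}

The point is that no upper bound on the ratios $b_e/a_e$ is required. Longer edges
might be expected to make a surface more nearly parabolic, but the opposite can
happen.

\begin{thm}\label{type}
There are a planar tree $\cT$ and an assignment $b$, with $b_e\geq a_e$ for every
edge $e$, such that $S(a)$ is conformally equivalent to $\C$ and $S(b)$ is
conformally equivalent to $\D$.
\end{thm}

The mechanism is most easily described in electrical terms. The tree consists of a
slowly branching trunk, which is recurrent as a network, with finite bushes attached
along both of its sides. In $S(a)$ the bushes prevent current from bypassing the
trunk, and so the surface is parabolic. In $S(b)$ the bushes are moved far away on
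long stems. Current can then pass around $m$ consecutive trunk edges against a
resistance of order $\log m$, rather than $m$, and this makes the surface
hyperbolic.

Section \ref{sec-conv} contains the required background. Theorems \ref{shorten}
and \ref{type} are proved in Sections \ref{sec-trees} and \ref{sec-type}
respectively, and are combined in Section \ref{sec-proof}.

\section{Conventions and harmonic diffeomorphisms}\label{sec-conv}

Throughout, $C$ and $c$ denote positive constants that may change from line to line.
They never depend on the edge, vertex, level or test function under consideration.

\subsection{Conformal type}

The Dirichlet energy $E(F)=\int|\nabla F|^2\,dA$ of a function on a surface is
conformally invariant. By uniformisation, a noncompact simply connected Riemann
surface is equivalent to $\C$ or to $\D$. We use the standard capacity criterion
(see, e.g., \cite{Grigoryan}): it is equivalent to $\C$ if and only if
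\begin{quote}
(P)\quad for every compact set $Q$ and every $\varepsilon>0$ there is a compactly
supported Lipschitz function $F$ with $F=1$ on $Q$ and $E(F)<\varepsilon$.
\end{quote}
When (P) holds, $F$ may be taken smooth. A bi-Lipschitz homeomorphism changes
energies by at most a fixed factor, and so preserves (P).

\subsection{Metrics for which the identity is harmonic}

The following is a form of the classical description of a harmonic diffeomorphism
by its Hopf differential (cf.\ \cite{Wolf}), and of its relation to minimal graphs
(cf.\ \cite{CR}).

\begin{lem}\label{ansatz}
Let $w=x+iy$ be a holomorphic function on a Riemann surface $S$, let $h$ be a smooth
conformal metric on $S$, and put $g=h+dx^2$. Then
\[
 S\longrightarrow (S,g)\times\R,\qquad p\longmapsto (p,y(p))
\]
is a conformal minimal embedding. In particular the identity $S\to(S,g)$ is harmonic.
\end{lem}

\begin{proof}
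The induced metric $\hat g=g+dy^2=h+|dw|^2$ is conformal. The tension field of the
embedding, with respect to $\hat g$, is normal to the graph, and its $\R$-component
is $\Delta_{\hat g}\,y=0$. A nonzero normal vector to a graph has nonzero
$\R$-component, so the tension field vanishes. Hence the graph is minimal and both
components of the embedding are harmonic.
\end{proof}

Where $dw\neq0$ we may write $h=\sinh^2\!\theta\,|dw|^2$ with $\theta>0$. Then the
usual formula for the curvature in orthogonal coordinates gives
\begin{equation}\label{curv}
 g=\cosh^2\!\theta\,dx^2+\sinh^2\!\theta\,dy^2,\qquad
 K=-\frac{\theta_{xx}+\theta_{yy}}{\sinh\theta\cosh\theta}.
\end{equation}

\subsection{Faster than quadratic decay}\label{sec-fast}

\begin{prop}[cf.\ \cite{Schoen,MRR}]\label{fast}
If $(M,g)$ is complete and $K\geq-C(1+r)^{-\alpha}$ with $\alpha>2$, then there is
no harmonic diffeomorphism $f:\D\to(M,g)$.
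\end{prop}

\begin{proof}
Since $\int_0^\infty t(1+t)^{-\alpha}\,dt<\infty$, comparison shows that geodesic
circles have length $O(r)$. Hence the negative part of $K$ is integrable. Suppose $f$
exists and orient $M$ so that $f$ preserves orientation. Write $H=|\partial f|^2$ and
$L=|\bar\partial f|^2$, normalised so that the Jacobian is $H-L>0$. Then
$f^*g\leq4H|dz|^2$, so the conformal metric $H|dz|^2$ is complete. By the Bochner
formula $\Delta\log H=-2(K\circ f)(H-L)$ of \cite{SY}, its curvature form is
$f^*(K\,dA)$. But a complete surface on which the negative part of the curvature is
integrable is parabolic \cite{Huber}, whereas $\D$ is not.
\end{proof}

\section{Flat surfaces from planar trees}\label{sec-trees}

Building Riemann surfaces from half-planes according to a planar graph is a classical
device in the type problem; see \cite{Nevanlinna,Doyle}. The version used here has one
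sheet for each edge.

\subsection{Sheets, faces and rays}\label{sec-glue}

For each edge $e$ of $\cT$ take a copy of $\C$, with coordinate $z_e$, and slit it along
the two half-lines $\{\re z_e=0,\ |\im z_e|\geq b_e\}$. We call this the \emph{sheet}
of $e$. Identify $e$ with the segment $[-ib_e,ib_e]$, where $-ib_e$ is the endpoint
nearer to the root.

Let $v$ be a vertex of degree $d$. On the sheet of each edge $e$ incident to $v$, put
$u=\pm z_e-ib_e$, with the sign chosen so that $u(v)=0$. The slit issuing from $v$ is
then the positive imaginary $u$-axis. Glue these $d$ slits, in the given cyclic order,
as in the Riemann surface of $u^{1/d}$, and use $u^{1/d}$ as a coordinate near $v$.
(When $d=1$ this just closes the slit.) Doing so at every vertex defines the Riemann
surface $S(b)$.

The $d$ half-lines along which we have glued are the \emph{rays} at $v$. Edges and rays
alternate around $v$. The two closed half-planes $\pm\re z_e\geq0$ are the \emph{faces}
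of $e$. Thus each face is bounded by an edge and two rays, one at each end of the edge,
and $S(b)$ is the locally finite union of its faces. Retracting each face horizontally
onto its boundary deforms $S(b)$ onto the union of the edges and rays, which is a tree.
So $S(b)$ is simply connected.

The forms $(-1)^n dz_e$, where $n$ is the level of $e$, agree across the rays. They are
the differential of a holomorphic function $w$ on $S(b)$, which we normalise to vanish
at the root. The flat metric of $S(b)$ is $|dw|^2$.

\begin{lem}\label{standard}
The flat surface $S(a)$ is complete, and each ball of radius $t$ in it has area at
least $\pi t^2/2$. The midpoint of an edge $e$ lies within distance $4a_e$ of the root.
\end{lem}

\begin{proof}
On the sheet of $e$ put $X=3a_e+\max\{-a_e,\min\{a_e,\im z_e\}\}$. This equals $2^{n+2}$
on every ray at a vertex of level $n$, so it defines a $1$-Lipschitz function on $S(a)$.
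Since $X\geq2a_e$ on the sheet of $e$, a bounded set meets only finitely many sheets.
Also $w$ is bounded on such a set, which is therefore relatively compact. The area bound
holds because every point lies in a face. The last claim follows by summing the edge
lengths.
\end{proof}

\subsection{Compressing a single sheet}

In this subsection $0<a\leq b$ are real numbers. Fix once and for all a smooth function
$\Lambda:\R\to(0,1]$ with $\Lambda(t)=1$ for $t\leq1$ and $\Lambda(t)=t^{-2}$ for
$t\geq2$. On the $(x,y)$-plane define
\begin{equation}\label{theta}
 \rho=\sqrt{a^2+x^2},\qquad s=\frac{b^2-y^2}{2b},\qquad \theta=\Lambda(s/\rho),
\end{equation}
and let $G=\cosh^2\!\theta\,dx^2+\sinh^2\!\theta\,dy^2$.

\begin{lem}\label{sheet}
The following hold, with constants independent of $a$ and $b$.
\begin{enumerate}
\item $\theta=1$ wherever $|y|\geq b-a$.
\item The curvature of $G$ satisfies $|K|\leq C\rho^{-2}$.
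\item There is a $C$-bi-Lipschitz homeomorphism $\Psi$ from $(\R^2,G)$ onto the Euclidean
plane which preserves the coordinate $x$ and satisfies
$\Psi(0,\pm(b+t))=(0,\pm(a+t))$ for $t\geq0$. Moreover $|\Psi(x,y)|\leq C\rho$ for
$|y|\leq b$.
\end{enumerate}
\end{lem}

\begin{proof}
For $|y|\geq b$ we have $s\leq0$, while for $|y|\leq b$,
\begin{equation}\label{depth}
 \tfrac12(b-|y|)\leq s\leq b-|y|.
\end{equation}
Since $\rho\geq a$, this gives 1.

The derivatives of $\theta$ vanish except where $s>\rho$. On that set
$\log\theta=\lambda(\log s-\log\rho)$, where $\lambda(\tau)=\log\Lambda(e^\tau)$ has
bounded first and second derivatives. There we also have $|s'|\leq1$ and
$|s''|=1/b\leq1/s$. Hence the first derivatives of $\log s$ and $\log\rho$ are bounded
by $1/\rho$, and their second derivatives by $2/\rho^2$. It follows that everywhere
\begin{equation}\label{derivs}
 |\theta_x|\leq \frac{C\theta}{\rho},\qquad
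 |\theta_{xx}+\theta_{yy}|\leq\frac{C\theta}{\rho^2}.
\end{equation}
As $\sinh\theta\cosh\theta\geq\theta$, formula \eqref{curv} now gives 2.

For 3, set $Y(x,y)=\int_0^y\theta(x,t)\,dt$. By \eqref{depth},
$\theta\leq C\min\{1,\rho^2/(b-|y|)^2\}$ for $|y|<b$, and so
\begin{equation}\label{short}
 \int_{-b}^b\theta(x,t)\,dt\leq C\rho .
\end{equation}
Since $\theta_x=0$ for $|y|\geq b$, the estimates \eqref{derivs} and \eqref{short} give
$|Y_x|\leq C$ on the whole plane. The map $(x,y)\mapsto(x,Y)$ is a diffeomorphism of
$\R^2$, and $dY=\theta\,dy+Y_x\,dx$. Thus $dx^2+dY^2$ is uniformly comparable with
$dx^2+\theta^2dy^2$, and hence with $G$, because $0<\theta\leq1$.

Put $b'=Y(0,b)$. By 1 and \eqref{short} we have $a\leq b'\leq Ca$, and
$Y(0,\pm(b+t))=\pm(b'+t)$ for $t\geq0$. Let $\kappa:\R\to\R$ be the odd piecewise linear
function with slope $a/b'$ on $[-b',b']$ and slope $1$ elsewhere. Then
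$\Psi=(x,\kappa(Y))$ has the required properties, the last of them by \eqref{short}.
\end{proof}

\subsection{The proof of Theorem \ref{shorten}}

On the sheet of each edge $e$ define $\theta$ by \eqref{theta}, with $z_e=x+iy$ and
$(a,b)=(a_e,b_e)$. Since $\theta=1$ near the slits, this gives a smooth function on
$S(b)$. The metrics of Lemma \ref{sheet} fit together to give
\[
 G=\sinh^2\!\theta\,|dw|^2+(d\re w)^2,
\]
which is a smooth metric away from the vertices. The maps $\Psi$ preserve the two banks
of each slit and are isometries along them. They therefore fit together to give a
bi-Lipschitz homeomorphism $\Psi:(S(b),G)\to S(a)$.

Next we remove the cone points. Let $v$ be a vertex of level $n$ and degree $d$. Its
\emph{core} is the closed disc $|u|\leq2^{n-1}$ about $v$, with the coordinate $\zeta$,
$|\zeta|\leq1$, given by $u=2^{n-1}\zeta^d$. The cores are pairwise disjoint, and
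$\theta=1$ on them. For each $d\leq6$ fix a smooth conformal metric $h_d$ on the closed
unit disc which equals $\sinh^2(1)\,|d(\zeta^d)|^2$ for $|\zeta|\geq1/2$. Define
\[
 h=4^{n-1}h_d\ \text{ on the core of $v$},\qquad
 h=\sinh^2\!\theta\,|dw|^2\ \text{ outside the cores}.
\]
This is a smooth conformal metric on $S(b)$. We put $g=h+(d\re w)^2$, and then property
1 holds by Lemma \ref{ansatz}.

Outside the cores $g=G$. On the core of $v$, the metric $g$ is $4^{n-1}$ times one of six
fixed smooth metrics. The map $\zeta\mapsto\zeta|\zeta|^{1/d-1}$ fixes the unit circle
and is bi-Lipschitz from $|d\zeta|^2$ to $|d(\zeta^d)|^2$. Using it on each core, and the
identity elsewhere, we obtain a bi-Lipschitz homeomorphism $(S(b),g)\to(S(b),G)$.
Composing with $\Psi$ proves property 2. In particular $g$ is complete, by Lemma
\ref{standard}.

Let $r$ be the $g$-distance from the root. On the core of a vertex of level $n$ we have
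$|K|\leq C4^{-n}$, and $1+r\leq C2^n$ by property 2 and Lemma \ref{standard}. Now take a
point of the sheet of $e$, outside the cores, at which $K\neq0$. There $|y|\leq b_e$. By
Lemma \ref{sheet} its image in $S(a)$ is within $C\rho$ of the midpoint of $e$, and so
$1+r\leq C(\rho+a_e)\leq C\rho$. Since $|K|\leq C\rho^{-2}$, we conclude that
$|K|\leq C(1+r)^{-2}$ everywhere.

To make $g$ real analytic, write $h=e^{2\varphi}|dz|^2$ in a global uniformising
coordinate $z$. By Whitney's theorem \cite{Whitney}, $\varphi$ can be approximated by a
real analytic function so that the errors in the derivatives of order at most two are
bounded by any prescribed positive continuous function. We may therefore replace $h$ by a
real analytic conformal metric $\tilde h$ such that $\tilde g=\tilde h+(d\re w)^2$
satisfies
\[
 \tfrac12g\leq\tilde g\leq2g,\qquad |\tilde K-K|\leq(1+r)^{-2}.
\]
Then $\tilde g$ is real analytic and has all the properties established so far. We rename
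it $g$.

Finally, fix a point $p$ and rescale $g$ by $(1+r(p))^{-2}$. The ball of radius $1/2$
about $p$ then has $|K|\leq C$. Its area is at least $c$, by property 2 and Lemma
\ref{standard}. On a complete manifold, a two-sided curvature bound on a ball and a lower
bound for its volume give a lower bound for the injectivity radius at its centre
\cite[\S4]{CGT}. Scaling back, $\operatorname{inj}(p)\geq c(1+r(p))$. \qed

\section{A change of conformal type}\label{sec-type}

Here we prove Theorem \ref{type}. Only the flat metrics are used in this section.

\subsection{The tree}

We first define the \emph{trunk}. Its root has one child. A trunk vertex of level
$n\geq1$ has two children in the trunk if $n\in\{1,2,4,8,\dots\}$, and one otherwise. The
number $N_n$ of trunk vertices of level $n\geq 1$ is nondecreasing, and
\begin{equation}\label{Nn}
 N_n\leq2n,\qquad N_{2^k}=2^k .
\end{equation}

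A \emph{bush of order $n$} consists of a single edge, its \emph{stem}, followed by $n$
generations of binary branching. So it has $2^j$ edges of \emph{depth} $j$ for
$0\leq j\leq n$, the stem having depth $0$. The number of its faces is
\[
 W_n=2^{n+2}-2 .
\]
Choose any cyclic orders on the trunk and on the bushes. At each trunk vertex of level
$n\geq1$ attach a bush of order $n$, by its stem, in each gap between cyclically
consecutive trunk edges. These vertices then have degree $4$ or $6$. This defines $\cT$.
We set
\[
 b_e=4^{n+1}\ \text{ if $e$ is the stem of a bush of order $n$},\qquad
 b_e=a_e\ \text{ otherwise}.
\]
Such a stem has $a_e=2^{n+1}$, so $b_e\geq a_e$ for all $e$.

\subsection{Parabolicity for the standard lengths}

We construct test functions on $S(a)$ from combinatorial data. Suppose that a value in
$[0,1]$ is given to every vertex and every ray. Define a function $f$ as follows. On each
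edge, $f$ interpolates affinely between the values of the endpoints. On a ray at a vertex
$v$ of level $j$, it passes affinely from the value of $v$ to the value of the ray over
the initial segment of length $2^j$, and is constant thereafter. On a face, with polar
coordinates $(R,\phi)$, $0\leq\phi\leq\pi$, about the midpoint of its edge, put
\[
 f(R,\phi)=\Big(1-\frac\phi\pi\Big)f(R,0)+\frac\phi\pi\,f(R,\pi).
\]
The result is locally Lipschitz with values in $[0,1]$.

\begin{lem}\label{face}
Let $P$ be a face. Let $\omega$ be the oscillation of the four values given to its two
vertices and two rays, and let $\delta$ be the difference of the two ray values. Then for
$L\geq1$,
\[
 \int_{P\cap\{|w|\leq e^L\}}|\nabla f|^2\,dA\leq C(\omega^2+L\delta^2).
\]
\end{lem}

\begin{proof}
Let $e$ be the edge of $P$. The boundary values of $f$ have Lipschitz constant at most
$2\omega/a_e$, so $|\nabla f|\leq C\omega/a_e$ on $P$. This deals with the region
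$R\leq2a_e$. For $R\geq2a_e$ we have $|\nabla f|=|\delta|/(\pi R)$. By Lemma
\ref{standard}, $|w|\leq e^L$ implies $R\leq4a_e+e^L$, and the estimate follows by
integration.
\end{proof}

\begin{prop}\label{parabolic}
The surface $S(a)$ is conformally equivalent to $\C$.
\end{prop}

\begin{proof}
Fix $n\geq1$. Let $\cT_n$ be the finite tree formed by the trunk edges of level at most
$n$ and the bushes of order less than $n$. Give the value $1$ to every ray that bounds a
face of an edge of $\cT_n$, and to every vertex of $\cT_n$ other than the trunk vertices
of level $n$.

At each trunk vertex $v$ of level $n$, exactly two stems are adjacent, in the cyclic
order, to the edge leading towards the root. We call their bushes \emph{active}. Going
once around an active bush we pass through its $W_n$ faces in succession. They are
delimited by rays $\ell_0,\ell_1,\dots,\ell_{W_n}$, where $\ell_0$ and $\ell_{W_n}$ are the
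rays at $v$ on either side of the stem, and $\ell_0$ is the one that already has the value
$1$. Give $\ell_i$ the value $1-i/W_n$. Give each vertex of the bush, other than $v$, the
value of one of its rays. All remaining vertices and rays of $S(a)$ receive the value $0$.
Let $f_n$ be the resulting function.

We list the faces on which $f_n$ is not constant. The $2N_n$ faces of the trunk edges of
level $n$ have $\omega=1$ and $\delta=0$. The others lie in the $2N_n$ active bushes, and
have $|\delta|=1/W_n$. A face of depth $j$ in such a bush has $\omega\leq C2^{-j}$. This
is trivial for $j=0$. For $j\geq1$, its four values are values of rays based at the initial
vertex of its edge or at descendants of that vertex. These rays are consecutive among the
$\ell_i$, and there are at most $C2^{-j}W_n$ of them. Lemma \ref{face} therefore gives
\begin{equation}\label{e1}
 \int_{\{\log|w|\leq2^{n+1}\}}|\nabla f_n|^2\,dA
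 \leq CN_n\Big(1+\sum_{j=0}^n2^j4^{-j}+\frac{2^{n+1}}{W_n}\Big)\leq CN_n .
\end{equation}

Let $\chi_n$ equal $1$ where $\log|w|\leq2^n$, equal $0$ where $\log|w|\geq2^{n+1}$, and
be affine in $\log|w|$ in between. Since $w$ is injective on each face, the energy of
$\chi_n$ on a face is at most $2\pi\,2^{-n}$. The function $f_n$ vanishes outside the faces
of $\cT_n$ and of the active bushes, and the number of these is at most
\[
 \sum_{j=1}^nN_j(2+3W_j)\leq CN_n2^n .
\]
Together with \eqref{Nn} and \eqref{e1}, this shows that the compactly supported Lipschitz
function $F_n=\chi_nf_n$ satisfies $E(F_n)\leq Cn$.

By construction $F_{n'}=1$ on the support of $F_n$ whenever $n'>n$, so the gradients of
the $F_n$ are mutually orthogonal in $L^2$. Moreover, given a compact set $Q$, there is
$p$ such that $F_n=1$ on $Q$ for all $n\geq p$. We now combine these functions in series,
as in the criterion of Nash-Williams \cite{NW}. Put $H_q=\sum_{n=p}^q1/n$ and
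\[
 F=\frac1{H_q}\sum_{n=p}^q\frac{F_n}{n}.
\]
Then $F=1$ on $Q$ and $E(F)\leq C/H_q$, which tends to $0$ as $q\to\infty$. Thus (P)
holds.
\end{proof}

\subsection{Hyperbolicity for long stems}

We now work on $S(b)$. Fix a smooth compactly supported function $F$. For a trunk vertex
$v$ of level $n\geq1$, let $A_v$ be the annulus $2^{n-1}\leq|u|\leq2^n$ about $v$. In the
coordinate $\log u$ it is a flat cylinder of one of two fixed shapes. Let $\mu(v)$ be the
mean of $F$ over this cylinder.

A \emph{chain of generation $k$}, for $k\geq0$, is a path $v_m,v_{m+1},\dots,v_{2m}$ in the
trunk, where $m=2^k$ and $v_n$ has level $n$. By \eqref{Nn} there are $2^{k+1}$ of these.
Given a chain $\gamma$, let $P_n$, for $m<n\leq2m$, be the face to the left of the oriented
edge $v_{n-1}v_n$. Since stems and trunk edges alternate at each $v_n$, there are stems at
$v_m,\dots,v_{2m}$, with sheets $\Sigma_m,\dots,\Sigma_{2m}$, such that $P_n$ shares one of
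its rays with $\Sigma_{n-1}$ and the other with $\Sigma_n$. Let $E_\gamma$ be the energy of
$F$ on the union of the $P_n$, the $\Sigma_n$, and the annuli $A_{v_m}$ and $A_{v_{2m}}$.
Each sheet is involved in a bounded number of chains, so
\begin{equation}\label{overlap}
 \sum_\gamma E_\gamma\leq C\,E(F).
\end{equation}

\begin{lem}\label{chain}
For a chain $\gamma$ of generation $k$,
\[
 |\mu(v_m)-\mu(v_{2m})|^2\leq C(k+1)E_\gamma .
\]
\end{lem}

\begin{proof}
The stem at $v_n$ has length $2\cdot4^{n+1}>2^{2m}$. So for $\tau\leq2m$ the circle of
radius $t=2^\tau$ about $v_n$ in $\Sigma_n$ is cut only by the slit at $v_n$. It is thus a
single arc, whose ends lie on the two rays beside the stem at distance $t$ from $v_n$. Let
$U_n(\tau)$ be the mean of $F$ over this arc. By the Cauchy--Schwarz inequality in polar
coordinates,
\begin{equation}\label{radial}
 \int_{m-1}^{2m}|U_n'(\tau)|^2\,d\tau\leq C\int_{\Sigma_n}|\nabla F|^2\,dA .
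\end{equation}

For $m<n\leq2m$ and $n-2\leq\tau\leq2m$, the arcs of radius $t$ in $\Sigma_{n-1}$ and
$\Sigma_n$ are joined by the semicircle in $P_n$ of radius $t+2^n$ about the midpoint of the
edge. The three arcs form a connected curve $\Gamma_t$ of length at most $9\pi t$. Hence
\[
 |U_n(\tau)-U_{n-1}(\tau)|^2\leq\Big(\int_{\Gamma_t}|\nabla F|\Big)^2
 \leq9\pi t\int_{\Gamma_t}|\nabla F|^2 .
\]
Since $t\,d\tau=dt/\log2$, and each of the three families of arcs is concentric, integration
gives
\begin{equation}\label{lateral}
 \int_{n-2}^{2m}|U_n-U_{n-1}|^2\,d\tau
 \leq C\int_{\Sigma_{n-1}\cup P_n\cup\Sigma_n}|\nabla F|^2\,dA .
\end{equation}

Now consider the convex plane region
\[
 \Omega=\{(\nu,\tau): m\leq\nu\leq2m,\ \ \nu-1\leq\tau\leq2m\}.
\]
Define $U$ on $\Omega$ by $U(n,\tau)=U_n(\tau)$, with affine interpolation in $\nu$ between
consecutive integers. By \eqref{radial} and \eqref{lateral},
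$\int_\Omega|\nabla U|^2\leq CE_\gamma$. The region $\Omega$ has diameter at most $3m$ and
area at least $m^2/2$. So the potential estimate for convex domains \cite[Lemma 7.16]{GT}
reads
\[
 |U(p)-\overline U|\leq C\int_\Omega\frac{|\nabla U(q)|}{|p-q|}\,dq ,
\]
where $\overline U$ is the mean of $U$ over $\Omega$. This holds for every $p\in\Omega$,
since $U$ is Lipschitz.

Average this inequality over $p\in I$, where $I$ is either of the unit segments
$\{m\}\times[m-1,m]$ and $\{2m\}\times[2m-1,2m]$. The kernel $q\mapsto\int_I|p-q|^{-1}dp$
has at worst a logarithmic singularity along $I$, and is at most
$1/\operatorname{dist}(q,I)$. The square of its $L^2(\Omega)$ norm is therefore at most
$C\log(2m)\leq C(k+1)$. By Cauchy--Schwarz, the means of $U$ over the two segments differ by
at most $C\sqrt{(k+1)E_\gamma}$.

These two means are the means of $F$, in the coordinate $\log u$, over
$A_{v_m}\cap\Sigma_m$ and $A_{v_{2m}}\cap\Sigma_{2m}$. By the Poincar\'e inequality on the
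cylinders, they differ from $\mu(v_m)$ and $\mu(v_{2m})$ respectively by at most
$C\sqrt{E_\gamma}$. The lemma follows.
\end{proof}

\begin{prop}\label{hyperbolic}
The surface $S(b)$ is conformally equivalent to $\D$.
\end{prop}

\begin{proof}
Let $v$ be the trunk vertex of level $1$, and suppose that $F=1$ on $A_v$. Since $F$ has
compact support, $\mu$ vanishes at all trunk vertices of level $2^l$, for $l$ large. Sum the
increments of $\mu$ along each trunk path from $v$ to that level, and average over these
paths. A chain of generation $k<l$ lies on a proportion $2^{-k-1}$ of them. Writing
$\sum_\gamma^{(k)}$ for the sum over the $2^{k+1}$ chains of generation $k$, Lemma
\ref{chain} and Cauchy--Schwarz give
\[
 1\leq C\sum_{k\geq0}\sum\nolimits^{(k)}_{\gamma}2^{-k-1}\sqrt{(k+1)E_\gamma}
 \leq C\Big(\sum_{k\geq0}\frac{k+1}{2^{k+1}}\Big)^{1/2}
 \Big(\sum_\gamma E_\gamma\Big)^{1/2}.
\]
By \eqref{overlap}, $E(F)\geq c$ with $c$ independent of $F$. Thus (P) fails.
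\end{proof}

Propositions \ref{parabolic} and \ref{hyperbolic} together prove Theorem \ref{type}.

\section{The proofs of the main results}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\cT$ and $b$ from Theorem \ref{type}. Let $M$ be the surface $S(b)$ with the metric
$g$ of Theorem \ref{shorten}. It is complete, real analytic and simply connected, and it has
property 2. Since it is bi-Lipschitz homeomorphic to $S(a)$ it satisfies (P), which gives
property 1. With its original conformal structure, $S(b)$ is equivalent to $\D$. Composing a
conformal equivalence $\D\to S(b)$ with the identity map, and with its lift to $M\times\R$,
gives properties 3 and 4.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
For $\alpha\leq2$ use Theorem \ref{main}, and for $\alpha>2$ use Proposition \ref{fast}.
\end{proof}

\begin{rem}
Scaling $g$ by a constant preserves completeness, conformal type and harmonicity. So for any
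$\varepsilon>0$ the target may be chosen with $|K|\leq\varepsilon$ and
$\operatorname{inj}\geq1/\varepsilon$ everywhere. On the other hand
$\limsup_{r\to\infty}r^2|K|$ is scale invariant, and our construction does not make it small.
Whether an example exists with $r^2K\to0$ is not decided here.
\end{rem}

\begin{thebibliography}{99}

\bibitem{CGT} J.~Cheeger, M.~Gromov and M.~Taylor, \emph{Finite propagation speed, kernel
estimates for functions of the Laplace operator, and the geometry of complete Riemannian
manifolds}, J. Differential Geom. \textbf{17} (1982), 15--53.

\bibitem{CR} P.~Collin and H.~Rosenberg, \emph{Construction of harmonic diffeomorphisms and
minimal graphs}, Ann. of Math. \textbf{172} (2010), 1879--1906.

\bibitem{Doyle} P.~G.~Doyle, \emph{Random walk on the Speiser graph of a Riemann surface},
Bull. Amer. Math. Soc. \textbf{11} (1984), 371--377.

\bibitem{Fotiadis} A.~Fotiadis, \emph{A harmonic diffeomorphism from the disk onto a complete
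parabolic plane}, arXiv:2612.35853 (2026).

\bibitem{GR} J.~A.~G\'alvez and H.~Rosenberg, \emph{Minimal surfaces and harmonic
diffeomorphisms from the complex plane onto certain Hadamard surfaces}, Amer. J. Math.
\textbf{132} (2010), 1249--1273.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of
Second Order}, 2nd ed., Springer, 1983.

\bibitem{Grigoryan} A.~Grigor'yan, \emph{Analytic and geometric background of recurrence and
non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc.
\textbf{36} (1999), 135--249.

\bibitem{Heinz} E.~Heinz, \emph{\"Uber die L\"osungen der Minimalfl\"achengleichung}, Nachr.
Akad. Wiss. G\"ottingen Math.-Phys. Kl. (1952), 51--56.

\bibitem{Huber} A.~Huber, \emph{On subharmonic functions and differential geometry in the
large}, Comment. Math. Helv. \textbf{32} (1957), 13--72.

\bibitem{MRR} L.~Mazet, M.~Rodr\'iguez and H.~Rosenberg, \emph{Minimal graphs over Riemannian
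surfaces and harmonic diffeomorphisms}, Amer. J. Math. \textbf{141} (2019), 1149--1177.

\bibitem{NW} C.~St.~J.~A.~Nash-Williams, \emph{Random walk and electric currents in networks},
Proc. Cambridge Philos. Soc. \textbf{55} (1959), 181--194.

\bibitem{Nevanlinna} R.~Nevanlinna, \emph{Analytic Functions}, Springer, 1970.

\bibitem{Schoen} R.~Schoen, \emph{The role of harmonic mappings in rigidity and deformation
problems}, in Complex Geometry (Osaka, 1990), Dekker, 1993, 179--200.

\bibitem{SY} R.~Schoen and S.-T.~Yau, \emph{On univalent harmonic maps between surfaces},
Invent. Math. \textbf{44} (1978), 265--278.

\bibitem{Whitney} H.~Whitney, \emph{Analytic extensions of differentiable functions defined in
closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\bibitem{Wolf} M.~Wolf, \emph{The Teichm\"uller theory of harmonic maps}, J. Differential Geom.
\textbf{29} (1989), 449--479.

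\end{thebibliography}

\end{document}
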